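\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\vE}{\mathcal E}
\newcommand{\vS}{\mathcal S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of $L^p-L^q$ estimates]{A short proof of global-in-time $L^p-L^q$ estimates for the Kramers-Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q84, 35B40, 47D06}
\keywords{Kramers-Fokker-Planck operator, global-in-time estimates, Nash inequality}

\begin{abstract}
We give a short proof of the global-in-time $L^p-L^q$ estimate of Wang and Zhu for the Kramers-Fokker-Planck equation. An energy estimate shows that the loss of $L^2$ norm along the equation controls the same loss along the free equation. A Nash inequality then passes from the free equation to the perturbed one and settles small and large times together. The proof works in every dimension and only requires the potential and its gradient to be bounded.
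\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle subject to friction and to a force $-\na V(x)$ is described by a probability density in its position $x\in\bR^n$ and its velocity $v\in\bR^n$. This density obeys the Kramers-Fokker-Planck (KFP) equation (\cite{kr,risc}). Take all physical constants equal to one and write the density as $\gm u$, where
\[
\gm(x,v)=(2\pi)^{-\frac n4}e^{-\frac14|v|^2-\frac12V(x)}
\]
is the square root of the Maxwellian. The equation becomes $\partial_tu+Pu=0$, with
\begin{equation}\label{P}
P=P_0-\na V(x)\cdot\na_v,\qquad P_0=H+v\cdot\na_x,\qquad H=-\Delta_v+\frac{|v|^2}4-\frac n2 .
\end{equation}
Our standing assumption is
\begin{equation}\label{ass}
V\in C^1(\bR^n;\bR),\qquad \|V\|_\infty+\|\na V\|_\infty<\infty .
\end{equation}

For suitable confining potentials, solutions converge to equilibrium (\cite{dv,hrn,hln}). For potentials which tend to zero fast enough, they decay like $t^{-n/2}$ in weighted $L^2$ spaces. This was proved by scattering methods in \cite{w3} for $n=3$, in \cite{nw} for $n=1$ and in \cite{pwz} for $n\ge4$. Starting from \cite{w3}, Wang and Zhu \cite[Theorem 1.1]{wz} obtained $L^p-L^q$ estimates for all $t>0$ when
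\begin{equation}\label{sr}
n=3,\qquad |V(x)|+\w x|\na V(x)|\le C\w x^{-\rho}\quad\text{for some }\rho>1 .
\end{equation}

Another line of work adapts the method of Nash \cite{nash}. Combined with a modified $L^2$ norm, it gives large-time decay for $V=0$ (\cite{bdmms}) and for logarithmic potentials (\cite{bds}). A space-time Nash inequality for kinetic equations without friction is proved in \cite{hlw}, and upper bounds of Nash-Aronson type in the presence of friction are the subject of \cite{gad}. The present proof belongs to this second line, but it uses no result from the papers just mentioned on decay.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\bR^{2n};dxdv)$ and $\|\cdot\|_{p\to q}$ for the operator norm from $L^p$ to $L^q$. The operators $P_0$ and $P$ are the closures in $L^2$ of their restrictions to $C_0^\infty$. As in \cite{wz}, $e^{-tP}$ is extended to $L^p$ by density if $p<\infty$ and by duality if $p=\infty$. From now on, $C$ and $C_1$ denote positive constants depending only on $n$, $\|V\|_\infty$ and $\|\na V\|_\infty$.

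\begin{theorem}\label{main}
Let $n\ge1$ and assume \eqref{ass}. Then for $1\le p\le q\le\infty$,
\begin{equation}\label{est}
\|e^{-tP}\|_{p\to q}\le C\,\gamma(t)^{-\frac n2(\frac1p-\frac1q)},\qquad t\in\,]0,\infty[,
\end{equation}
where $\gamma(t)=\sigma(t)\theta(t)$ and
\[
\sigma(t)=t-2\omega(t),\qquad \omega(t)=\tanh\frac t2,\qquad \theta(t)=2\pi(1-e^{-2t}).
\]
\end{theorem}

Since $\omega(t)=\coth t-\operatorname{cosech}t$ and $\theta(t)=4\pi e^{-t}\sinh t$, the function $\gamma$ is that of \cite{wz}. As \eqref{sr} implies \eqref{ass}, Theorem \ref{main} contains the theorem of Wang and Zhu. The size of $\gamma(t)$ is $t^4$ near zero and $t$ near infinity. The functions $\omega$ and $\theta$ are concave on $[0,\infty[$ and vanish at zero, and $\sigma(t)=\int_0^t\omega(s)^2ds$. Hence $\sigma$ is positive and increasing on $]0,\infty[$, and
\begin{equation}\label{scale}
\gamma(\delta t)\ge\delta^4\gamma(t),\qquad 0<\delta\le1,\quad t>0 .
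\end{equation}

The proof rests on one observation. Let $A=\na_v+\frac v2$. Then
\begin{equation}\label{key}
\Re\w{Pf,f}=\|Af\|_2^2,\qquad P_0(e^{V/2}f)=e^{V/2}(Pf+\na V\cdot Af).
\end{equation}
Thus, after conjugation by $e^{V/2}$, the difference between $P$ and $P_0$ is controlled by the very quantity that the equation dissipates. In terms of the energy losses
\[
\vE_\tau(f)=\|f\|_2^2-\|e^{-\tau P}f\|_2^2,\qquad
\vE^0_\tau(f)=\|f\|_2^2-\|e^{-\tau P_0}f\|_2^2,
\]
this gives $\vE^0_\tau(e^{V/2}f)\le C\vE_\tau(f)$ for $\tau\le1$. A Nash inequality for $\vE_\tau^0$ can be read off the free fundamental solution. It therefore holds for $\vE_\tau$. Together with an $L^1$ bound, it yields \eqref{est} after summation of a geometric series.

In \cite{wz}, small and large times are treated separately. The large-time part needs the resolvent analysis of \cite{w3}, derivative bounds for the free kernel, a second-order Duhamel expansion and an induction on the decay exponent. None of these is needed here. We also avoid the modified norm and the auxiliary operators of \cite{bdmms,bds}, and there is no separate regularization estimate. What we quote is Mehler's formula, the Riesz-Thorin theorem and the standard facts which serve to define the semigroups.

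Several ingredients are borrowed. Lemma \ref{free} and Proposition \ref{L1} correspond to Lemma 2.1 and Proposition 4.2 of \cite{wz}. We prove them in full, shortening the arguments given there. Forms such as $\|f\|_2^2-\|Tf\|_2^2$ and their Nash inequalities are familiar for nonreversible Markov chains (\cite{fill,dsc}). The passage from a kernel bound to a Nash inequality through the spectral theorem goes back to \cite{cks}. Time-integrated dissipation is used for kinetic equations in \cite{aamn,hlw}. Our contribution is the comparison of $\vE_\tau$ with $\vE_\tau^0$, which is in the spirit of the Holley-Stroock perturbation lemma \cite{hs}, and its use on all time scales at once.

Section 2 puts the free fundamental solution in factorized form. Section 3 deduces the Nash inequality for $P_0$. In Section 4 we transfer it to $P$ and prove Theorem \ref{main}.

\section{Fundamental solution of the free equation in factorized form}

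The operator $P_0$ is maximally accretive (\cite[Proposition 5.5]{hln}, with $V=0$), so that $e^{-tP_0}$ is a contraction semigroup on $L^2$. The harmonic oscillator $H=A^*\cdot A$ is nonnegative. By Mehler's formula (\cite{cfks}), the kernel of $e^{-tH}$ is
\begin{equation}\label{mehler}
K_t(v,v')=\theta(t)^{-\frac n2}\exp\Big(-\frac{\omega(t)}8(v+v')^2-\frac1{8\omega(t)}(v-v')^2\Big).
\end{equation}
The usual form is recovered from $\omega^{-1}+\omega=2\coth t$ and $\omega^{-1}-\omega=2\operatorname{cosech}t$. With the convention $z^2=\sum_j z_j^2$ for $z\in\bC^n$, $K_t$ is entire in $(v,v')$.

The next lemma is an operator form of the classical Gaussian kernel of $e^{-tP_0}$. The complex translation in its proof is taken from \cite{wz}. See \cite{ab} for a general theory of such factorizations.

\begin{lemma}\label{free}
For $t>0$ one has $e^{-tP_0}=U_tS_tU_t$, where
\[
S_t=e^{\sigma(t)\Delta_x}e^{-tH},\qquad U_tf(x,v)=f(x-\omega(t)v,v).
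\]
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty$ and $u(t)=U_tS_tU_tf$. Then $u$ is $C^1$ from $]0,\infty[$ to $\vS(\bR^{2n})\subset D(P_0)$, and $u(t)\to f$ in $L^2$ as $t\to0_+$. It is therefore enough to check that $\partial_tu+P_0u=0$. By \eqref{mehler} and $\sigma=t-2\omega$, the Fourier transform of $u$ in $x$ is
\begin{align*}
\hat u(t,\xi,v)&=\int e^{-\sigma(t)\xi^2-i\omega(t)\xi\cdot(v+v')}K_t(v,v')\hat f(\xi,v')\,dv'\\
&=\int e^{-t\xi^2}K_t(v+2i\xi,v'+2i\xi)\hat f(\xi,v')\,dv' .
\end{align*}
The equation $(\partial_t-\Delta_v+\frac14v^2-\frac n2)K_t=0$ remains true for complex $v,v'$ by analyticity. Hence $\hat u$ is annihilated by
\[
\partial_t+\xi^2-\Delta_v+\frac14(v+2i\xi)^2-\frac n2=\partial_t+H+iv\cdot\xi . \qedhere
\]
\end{proof}

\section{A Nash inequality for the free KFP operator}

\begin{prop}\label{nash}
Let $t>0$, let $k$ be the smallest integer with $k\ge t$, and set $\tau=t/k\in\,]0,1]$. Then
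\begin{equation}\label{nash0}
\|g\|_2^2\le k\,\vE^0_\tau(g)+C\gamma(t)^{-\frac n2}\|g\|_1^2,\qquad g\in L^1\cap L^2 .
\end{equation}
\end{prop}

\begin{proof}
The operator $S_\tau$ is selfadjoint and $0\le S_\tau\le1$. Since $1-\mu^k\le k(1-\mu)\le k(1-\mu^2)$ for $\mu\in[0,1]$, the spectral theorem gives, for $h=U_\tau g$,
\[
\|h\|_2^2\le k\big(\|h\|_2^2-\|S_\tau h\|_2^2\big)+\w{S_\tau^kh,h}.
\]
The shear $U_\tau$ is an isometry of $L^1$ and of $L^2$. So the left-hand side is $\|g\|_2^2$ and, by Lemma \ref{free}, the difference in parentheses is $\vE_\tau^0(g)$. By \eqref{mehler}, the kernel of $S_\tau^k=e^{k\sigma(\tau)\Delta_x}e^{-tH}$ is bounded by $(4\pi k\sigma(\tau)\theta(t))^{-n/2}$, whence
\[
\w{S_\tau^kh,h}\le\big(4\pi k\sigma(\tau)\theta(t)\big)^{-\frac n2}\|g\|_1^2 .
\]
If $t\le1$, then $k\sigma(\tau)=\sigma(t)$. If $t>1$, then $\tau\ge\frac12$ and $k\ge t\ge\sigma(t)$, so that $k\sigma(\tau)\ge\sigma(\frac12)\sigma(t)$. In both cases \eqref{nash0} follows.
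\end{proof}

\section{Global-in-time estimates for the full KFP operator}

We first recall the standard construction of $e^{-tP}$. Write $P=P_0+W$, with $W=-\na V\cdot\na_v$. As $v\cdot\na_x$ and $W$ are skew-symmetric, one has for $f\in C_0^\infty$
\[
\Re\w{Pf,f}=\Re\w{P_0f,f}=\|Af\|_2^2\ge\|\na_vf\|_2^2-\frac n2\|f\|_2^2 .
\]
So $A$ and $W$ are $P_0$-bounded with relative bound zero. An accretive perturbation with relative bound less than one preserves maximal accretivity (\cite[Theorem III.2.7]{en}). Hence $P$ is maximally accretive on $D(P)=D(P_0)$, and differentiation of $\|e^{-sP}f\|_2^2$ gives
\begin{equation}\label{energy}
\vE_\tau(f)=2\int_0^\tau\|Ae^{-sP}f\|_2^2\,ds,\qquad f\in D(P).
\end{equation}
The same identity holds for $\vE_\tau^0$ and $P_0$.

The contractions $e^{-tP_0}$ and $e^{-tW}$ preserve positivity, by Lemma \ref{free} and the formula $e^{-tW}f(x,v)=f(x,v+t\na V(x))$. So does $e^{-tP}$, which is the strong limit of $(e^{-tP_0/j}e^{-tW/j})^j$ by Trotter's formula (\cite[Corollary III.5.8]{en}).

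Finally, let $Jf(x,v)=f(x,-v)$. The accretive operator $P^*$ agrees with the maximally accretive operator $JPJ$ on the core $C_0^\infty$ of the latter. Thus $P^*=JPJ$ and, with $p',q'$ the conjugate exponents,
\begin{equation}\label{dual}
\|e^{-tP}\|_{p\to q}=\|e^{-tP}\|_{q'\to p'} .
\end{equation}
It also follows that $P$, $P^*$ and $P_0$ have their maximal domains: a function of $L^2$ lies in the domain as soon as the differential expression maps it into $L^2$.

\subsection{Comparison with the free equation}

\begin{prop}\label{comp}
For $0<\tau\le1$ and $f\in L^2$,
\[
\vE_\tau^0(e^{V/2}f)\le e^{\|V\|_\infty}\big(1+\|\na V\|_\infty\big)^2\,\vE_\tau(f).
\]
\end{prop}

\begin{proof}
For $f\in C_0^\infty$, the second identity in \eqref{key} is the product rule:
\[
e^{-V/2}P_0(e^{V/2}f)=P_0f+\tfrac12(v\cdot\na V)f=Pf+\na V\cdot Af .
\]
By closure, multiplication by $e^{V/2}$ preserves $D(P)$ and the identity holds there. By density we may assume $f\in D(P)$. Set
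\[
w(s)=e^{V/2}e^{-sP}f,\qquad z(s)=w(s)-e^{-sP_0}w(0).
\]
Since $A$ commutes with $e^{V/2}$, we have
\[
\partial_sz+P_0z=F:=\na V\cdot Aw,\qquad z(0)=0 .
\]
By Duhamel's formula, $\|z(s)\|_2\le\int_0^\tau\|F(r)\|_2\,dr$ for $s\le\tau$. Consider the seminorm $N(u)=\big(2\int_0^\tau\|Au(s)\|_2^2\,ds\big)^{1/2}$. Taking the scalar product of the equation with $z$ and using $\tau\le1$, we obtain
\[
\|z(\tau)\|_2^2+N(z)^2=2\Re\int_0^\tau\w{F,z}\,ds\le2\Big(\int_0^\tau\|F\|_2\,ds\Big)^2\le\|\na V\|_\infty^2N(w)^2 .
\]
Therefore $N(w-z)\le(1+\|\na V\|_\infty)N(w)$. This is the claim, because \eqref{energy} gives $N(w-z)^2=\vE_\tau^0(e^{V/2}f)$ and $N(w)^2\le e^{\|V\|_\infty}\vE_\tau(f)$.
\end{proof}

\subsection{Uniform bound in $L^1$}

As in \cite{wz}, the bound comes from conservation of mass and from the damping at large velocities. We combine the two in one supersolution.

\begin{prop}\label{L1}
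One has $\|e^{-tP}\|_{1\to1}\le C$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $L=H-v\cdot\na_x+\na V\cdot\na_v$ be the differential expression of $P^*$. Then $L\gm=0$ and $L1=\frac14|v|^2-\frac n2$. Since $\gm$ has a positive lower bound on $\{|v|^2\le2n+4\}$, there is $b=b(n,\|V\|_\infty)>0$ such that $L1\ge1-b\,\gm$ everywhere. The function $\phi_s=e^{-s}+b(1-e^{-s})\gm$ thus satisfies, for $s\ge0$,
\[
(\partial_s+L)\phi_s=e^{-s}(L1-1+b\,\gm)\ge0,\qquad \phi_0=1,\qquad e^{-s}\le\phi_s\le C,
\]
and $|\na_v\phi_s|\le C$. To use it as a test function, we multiply it by
\[
\chi=(1+\ep^4|x|^2+\ep^2|v|^2)^{-n-1},\qquad 0<\ep\le1 .
\]
Both $\chi$ and $\chi\gm$ belong to $D(P^*)$, and $|v\cdot\na_x\chi|+|\na_v\chi|+|\Delta_v\chi|\le C\ep\chi$. By the product rule,
\[
(\partial_s+L)(\chi\phi_s)\ge-C\ep\chi\ge-C\ep e^t\chi\phi_s,\qquad 0\le s\le t .
\]
Let $0\le f\in L^1\cap L^2$ and $y(s)=\w{e^{-sP}f,\chi\phi_{t-s}}$. As $e^{-sP}f\ge0$, we get $y'\le C\ep e^ty$ on $[0,t]$. Hence
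\[
\int\chi\,e^{-tP}f\,dxdv=y(t)\le e^{C\ep te^t}y(0)\le Ce^{C\ep te^t}\|f\|_1 .
\]
Letting $\ep\to0$ gives $\|e^{-tP}f\|_1\le C\|f\|_1$ by monotone convergence. The sign condition on $f$ is removed by the inequality $|e^{-tP}f|\le e^{-tP}|f|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $f\in L^1\cap L^2$ with $\|f\|_1=1$. The function $E(s)=\|e^{-sP}f\|_2^2$ is bounded and nonincreasing. Given $t>0$, take $k$ and $\tau=t/k$ as in Proposition \ref{nash} and apply \eqref{nash0} to $g=e^{V/2}e^{-sP}f$. Since $V$ is bounded, Propositions \ref{comp} and \ref{L1} give
\[
E(s)\le C_1k\big(E(s)-E(s+\tau)\big)+C_1\gamma(t)^{-\frac n2},\qquad s\ge0 .
\]
Average this inequality over the $k$ times $s,s+\tau,\dots,s+(k-1)\tau$. Each left-hand side is at least $E(s+t)$ and the differences telescope, so that
\[
E(s+t)\le C_1\big(E(s)-E(s+t)\big)+C_1\gamma(t)^{-\frac n2}.
\]
With $\kappa=C_1/(1+C_1)<1$, it follows that
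\begin{equation}\label{rec}
E(s+t)\le\kappa E(s)+\gamma(t)^{-\frac n2},\qquad s\ge0,\quad t>0 .
\end{equation}
Fix $\lambda\in\,]0,1[$ with $\kappa<\lambda^{2n}$. Apply \eqref{rec} successively on the intervals $[\lambda^{j+1}t,\lambda^jt]$, $j\ge0$. Since $\kappa^jE(\lambda^jt)\to0$, we obtain, using \eqref{scale},
\[
E(t)\le\sum_{j\ge0}\kappa^j\,\gamma\big((1-\lambda)\lambda^jt\big)^{-\frac n2}
\le\frac{\gamma(t)^{-\frac n2}}{(1-\lambda)^{2n}}\sum_{j\ge0}\Big(\frac\kappa{\lambda^{2n}}\Big)^j=C\gamma(t)^{-\frac n2}.
\]
This means that $\|e^{-tP}\|_{1\to2}\le C\gamma(t)^{-n/4}$ for every $t>0$. By \eqref{dual} and \eqref{scale},
\[
\|e^{-tP}\|_{1\to\infty}\le\|e^{-\frac t2P}\|_{2\to\infty}\|e^{-\frac t2P}\|_{1\to2}\le C\gamma(t)^{-\frac n2}.
\]
Moreover, $\|e^{-tP}\|_{\infty\to\infty}=\|e^{-tP}\|_{1\to1}\le C$ by \eqref{dual} and Proposition \ref{L1}. Thus \eqref{est} holds at the three vertices of the triangle $0\le\frac1q\le\frac1p\le1$. The Riesz-Thorin theorem extends it to the whole triangle. \qed

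\begin{rmk}
The proof never requires the free decay rate $t^{-n/2}$ to be integrable at infinity. This is why it covers $n=1$ and $n=2$. By contrast, the final remark of \cite{wz} points out that the Duhamel expansion gives no $L^1-L^\infty$ decay for $n=1$. The boundedness of $V$ cannot simply be omitted from \eqref{ass}: for $V(x)=\w x$ the gradient is bounded, but $\gm$ is a stationary solution which belongs to every $L^p$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{aamn} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, Variational methods for the kinetic Fokker-Planck equation, Anal. PDE 17 (2024), 1953--2010.

\bibitem{ab} P. Alphonse, J. Bernier, Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects, arXiv:1909.03662.

\bibitem{bdmms} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, Hypocoercivity without confinement, Pure Appl. Anal. 2 (2020), 203--232.

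\bibitem{bds} E. Bouin, J. Dolbeault, C. Schmeiser, Diffusion with very weak confinement, arXiv:1901.08323.

\bibitem{cks} E. A. Carlen, S. Kusuoka, D. W. Stroock, Upper bounds for symmetric Markov transition functions, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 245--287.

\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry, Springer, 1987.

\bibitem{dv} L. Desvillettes, C. Villani, On the trend to global equilibrium in spatially inhomogeneous entropy-dissipating systems: the linear Fokker-Planck equation, Comm. Pure Appl. Math. 54 (2001), 1--42.

\bibitem{dsc} P. Diaconis, L. Saloff-Coste, Nash inequalities for finite Markov chains, J. Theoret. Probab. 9 (1996), 459--510.

\bibitem{en} K.-J. Engel, R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Graduate Texts in Math. 194, Springer, 2000.

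\bibitem{fill} J. A. Fill, Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process, Ann. Appl. Probab. 1 (1991), 62--87.

\bibitem{gad} P. Gaddy, Nash-Aronson estimate for the linear kinetic Fokker-Planck equation, arXiv:2604.22944.

\bibitem{hln} B. Helffer, F. Nier, Hypoelliptic Estimates and Spectral Theory for Fokker-Planck Operators and Witten Laplacians, Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{hlw} C. Henderson, G. Lucertini, W. Wang, A kinetic Nash inequality and precise boundary behavior of the kinetic Fokker-Planck equation, arXiv:2407.08785.

\bibitem{hrn} F. H\'erau, F. Nier, Isotropic hypoellipticity and trend to equilibrium for the Fokker-Planck equation with a high-degree potential, Arch. Ration. Mech. Anal. 171 (2004), 151--218.

\bibitem{hs} R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, J. Statist. Phys. 46 (1987), 1159--1194.

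\bibitem{kr} H. A. Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, Physica 7 (1940), 284--304.

\bibitem{nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.

\bibitem{nw} R. Novak, X. P. Wang, On the Kramers-Fokker-Planck equation with decreasing potentials in dimension one, arXiv:1712.01660.

\bibitem{pwz} X. Pan, X. P. Wang, L. Zhu, The Kramers-Fokker-Planck equation with a decaying potential in $\bR^n$, $n\ge4$, arXiv:2505.09270.

\bibitem{risc} H. Risken, The Fokker-Planck Equation: Methods of Solution and Applications, 2nd ed., Springer, 1989.

\bibitem{w3} X. P. Wang, Large-time asymptotics of solutions to the Kramers-Fokker-Planck equation with a short-range potential, Comm. Math. Phys. 336 (2015), 1435--1471.

\bibitem{wz} X. P. Wang, L. Zhu, Global-in-time $L^p-L^q$ estimates for solutions of the Kramers-Fokker-Planck equation, Commun. Math. Res. 38 (2022), 560--578; arXiv:2107.03246. Statement numbers refer to the arXiv text.

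\end{thebibliography}

\end{document}
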